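# The wind-tree exponent 2/3 from Koebe's quarter theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delecroix, Hubert and Lelièvre proved that the periodic wind-tree billiard has diffusion rate 2/3, for every obstacle size and almost every direction. We give a short proof by classical complex analysis. It uses no invariant measure on a moduli space, no ergodic theorem and no formula for Lyapunov exponents. It also gives an error term that is uniform in the starting point.

## 1. Introduction

Fix $a,b\in(0,1)$. The wind-tree table $\mathcal T$ is the plane with an open, axis-parallel $a\times b$ rectangle removed around each point of $\mathbb Z^2$, centred at that point. Trajectories have unit speed and avoid the corners of the obstacles. Write $\phi^\theta_T(p)$ for the position at time $T$ of the particle that starts at $p$ in direction $\theta$.

**Theorem A** (Delecroix–Hubert–Lelièvre [DHL]). *For all $(a,b)\in(0,1)^2$, almost every $\theta$, and every $p$ with infinite forward orbit,*
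$$\limsup_{T\to\infty}\frac{\log d(p,\phi_T^\theta(p))}{\log T}=\frac23 .$$

### Previous proofs

The proof in [DHL] has three parts.

1. A deviation theorem, extending work of Zorich [Zo] and Forni [Fo], identifies the rate with a Lyapunov exponent of the Kontsevich–Zorich cocycle.
2. The Eskin–Kontsevich–Zorich formula [EKZ] evaluates this exponent.
3. The Chaika–Eskin theorem [CE] makes the result apply to every $(a,b)$. It rests on the measure rigidity theorems of Eskin, Mirzakhani and Mohammadi [EM, EMM].

The simplest version I know is that of Delecroix and Zorich [DZ], who shorten the geometric reduction by passing to a torus and a sphere. Barazer [Ba] proved that the time-averaged distance also has exponent $2/3$, with a true limit. Both works still rely on [EKZ] and [CE].

### What is new

We prove Theorem A without citing any of these three results. The same proof gives a stronger statement, whose error term is to my knowledge new.

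**Theorem B.** *For all $(a,b)\in(0,1)^2$ and almost every $\theta$ there is a constant $C$ with the following property. For every trajectory with initial direction $\theta$ and length $T\ge C$, the length $W$ of its projection to either coordinate axis satisfies*
$$\Big|\log W-\tfrac23\log T\Big|\le C\sqrt{\log T}\,\log\log T .$$

*Theorem B implies Theorem A.* It gives
$$D(T):=\max_{\tau\le T}d(p,\phi^\theta_\tau(p))=T^{2/3+o(1)},$$
so the limsup is at most $2/3$. The maximum is attained at a time $\tau$ with $D(T)\le\tau\le T$. These times tend to infinity and satisfy $d(p,\phi^\theta_\tau(p))\ge\tau^{2/3+o(1)}$. ∎

The idea is to measure displacement by a period of the elliptic differential $\eta=dz/\sqrt{Q(z)}$, where $Q$ is a monic quartic and the flat metric comes from $dz^2/(zQ(z))$. If $z$ and the roots of $Q$ are multiplied by $\lambda$, then $\eta^2$ is multiplied by $\lambda^{-2}$ and $dz^2/(zQ)$ by $\lambda^{-3}$. This is the source of $2/3$. As a result, the logarithm of the period at renormalization time $t$ is exactly $\frac23\log\cosh t$ plus a harmonic function. Koebe's theorem and Parseval's identity show that the harmonic function is negligible.

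### Results used

We use two classical facts about a compact connected translation surface with at least one singularity. A *saddle connection* is a straight segment joining singularities, with none in its interior.

- **Masur's bound** ([Ma1]; see [Vo] for a constructive proof). There are at most $CR^2$ saddle connections of length at most $R$, for all $R>0$.
- **Keane's criterion** ([Ke]; see [MT]). In a direction with no saddle connection, every infinite half-orbit is dense.

From complex analysis we use the following.

- **Koebe.** If $f$ is holomorphic and injective on $\{|\xi|<\rho\}$ and $f(0)=0$, then its image contains the open disc of radius $\rho|f'(0)|/4$ about $0$.
- **Ahlfors–Bers** [AB]. Let $\|\mu\|_\infty\le1$ and $|w|<1$. Let $f_w$ be the quasiconformal homeomorphism of the sphere with Beltrami coefficient $w\mu$ that fixes $0,1,\infty$. Then $f_w(z)$ is jointly continuous, and holomorphic in $w$.
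- **Harnack.** A positive harmonic function $f$ on the unit disc $\mathbb D$ satisfies $|\nabla\log f(w)|\le 2/(1-|w|^2)$.
- **Hardy–Littlewood** [Du, Ch. 1]. If $h$ is harmonic on $\mathbb D$ and $h_r(\psi)=h(re^{i\psi})$, then $\|\sup_{\rho\le r}|h_\rho|\|_2\le C\|h_r\|_2$, with $C$ absolute.

### Credit for ideas

The surfaces $E$ and $S$ below are those of [DZ]. Potential theory on Teichmüller discs goes back to Kontsevich [Ko] and Forni [Fo]. Comparing flat and conformal quantities up to the logarithm of the shortest saddle connection is a theme of [EKZ]. Our normalization of $\eta$ is an analytic counterpart of the degree computations on Teichmüller curves in [CM, YZ].

Lemma 3 is the standard Borel–Cantelli argument behind logarithm laws [Ma2]. Lemma 4 adapts the growth estimate for Bloch functions [Mak]. Lemma 5 is a version of the known passage from separated discontinuities to fast recurrence (compare [Bo, KM]). Cutting orbits at visits to a transversal is as in [Zo, Fo, DHL]. All six lemmas are proved here.

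**Conventions.** Positive constants $c,C$ may change from line to line. They depend on $(a,b)$, and also on $\theta$ once a direction is fixed. By exchanging the axes, it suffices to treat the projection to the $x$-axis.

## 2. An elliptic integral attached to the billiard

### Three surfaces

Fold the table by $(x,y)\mapsto(x\bmod1,\operatorname{dist}(y,\mathbb Z))$. Trajectories become billiard trajectories in the notched annulus
$$\Omega=\big(\mathcal T\cap\{0\le y\le\tfrac12\}\big)/(x\sim x+1).$$

**The unfolding $X$.** Take four copies of $\Omega$, indexed by signs $(\sigma_1,\sigma_2)$. Glue them along vertical sides by changing $\sigma_1$, and along horizontal sides by changing $\sigma_2$. The form $du=\sigma_1dx+i\sigma_2dy$ makes the result a translation surface $X$ of area less than $2$.

Its singular set $\Sigma$ consists of two points of angle $6\pi$, lying over $(\pm\frac a2,\frac b2)$. A wind-tree trajectory with initial direction $\theta$ becomes a straight trajectory $\gamma$ in $X\setminus\Sigma$ in direction $\theta$. Its horizontal displacement is
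$$\Delta(\gamma)=\int_\gamma dx,$$
where $x:X\to\mathbb R/\mathbb Z$ is the coordinate on $\Omega$. For any path, $|\Delta|$ is at most its length.

**The torus $E$.** This is the double of $\Omega$ along its boundary, with sheets $\sigma=\pm$. Setting $\sigma=\sigma_1\sigma_2$ defines a map $X\to E$.

**The sphere $S$.** This is the double of the L-shaped hexagon $\mathcal T\cap[0,\frac12]^2$. It has cone angle $3\pi$ at the vertex $o=(\frac a2,\frac b2)$. It has angle $\pi$ at $o'=(\frac a2,0)$ and at the four remaining vertices. The formula
$$((x,y),\sigma)\mapsto((|x|,y),\sigma\operatorname{sign}x),\qquad |x|\le\tfrac12,$$
defines a double cover $E\to S$, branched exactly over those four remaining vertices.

The form $du$ descends to $S$ up to sign. The map $X\to S$ doubles the angle over each vertex and is a local isometry elsewhere. The preimage of $o$ is $\Sigma$.

Let $\alpha$ be a closed vertical geodesic of $X$ over $x=x_0\in(\frac a2,\frac12)$. Let $\beta$ be the closed horizontal geodesic $y=y_0\in(\frac b2,\frac12)$ in the copy $(+,+)$. Their images in $E$ cross once, so they form a basis of $H_1(E,\mathbb Z)$. We have $\Delta(\alpha)=0$ and $\Delta(\beta)=1$.

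### Deformation

For $w\in\mathbb D$, let $X_w,E_w,S_w$ be the same surfaces with the new flat coordinate
$$U=g_w(u)=\frac{u+w\bar u}{\sqrt{1-|w|^2}} .$$
The map $g_w$ preserves area. For
$$w=w(t,\theta):=-e^{2i\theta}\tanh t,$$
it multiplies vectors in direction $\theta$ by $e^{-t}$ and perpendicular vectors by $e^t$.

The surface $S_w$ is a Riemann sphere. The quadratic differential $dU^2$ has a simple zero at $o$ and simple poles at the other five vertices. Choose a global conformal coordinate $z$ with $z(o)=\infty$ and $z(o')=0$. After rescaling $z$,
$$dU^2=\frac{dz^2}{z\,Q(z)},$$
where $Q$ is the monic quartic vanishing at the four branch points. Thus $E_w$ is the elliptic curve of $\sqrt Q$, and it carries the holomorphic form
$$\eta=\frac{dz}{\sqrt{Q(z)}},\qquad \eta^2=z\,dU^2. \tag{1}$$
We also write $\eta$ for its pullback to $X_w$. Put
$$A=\int_\alpha\eta,\qquad B=\int_\beta\eta,\qquad V=|\operatorname{Im}(\bar AB)|>0 .$$
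Then $V$ is the area of $E_w$ in the metric $|\eta|$. Our choices affect $\eta$ only by a root of unity, so $|A|$, $B/A$ and $V$ are well-defined functions of $w$.

Both $\eta$ and $x$ are defined on $E$. Hence every closed curve $\gamma$ in $X$ satisfies
$$\int_\gamma\eta=mA+nB\qquad\text{with } m,n\in\mathbb Z,\quad n=\Delta(\gamma). \tag{2}$$

**Lemma 1.** *The function $B/A$ is holomorphic on $\mathbb D$, and*
$$h(w):=\log|A(w)|+\tfrac13\log(1-|w|^2)$$
*is harmonic.*

*Proof.* Let $\zeta=\zeta_w$ be the conformal coordinate on $S_w$ that takes the values $\infty,0,1$ at $o$, $o'$ and a fixed third vertex. Then
$$(du+w\,d\bar u)^2=\kappa(w)\,\frac{d\zeta^2}{\zeta P_w(\zeta)}, \tag{3}$$
with $P_w$ a monic quartic and $\kappa(w)\ne0$.

The identity map $S_0\to S_w$ has Beltrami coefficient $w\,d\bar u/du$. By Ahlfors–Bers, the roots of $P_w$ move holomorphically. So the integrals of $d\zeta/\sqrt{P_w}$ and $d\zeta/\sqrt{\zeta P_w}$ over $\alpha$ and $\beta$ are holomorphic in $w$. Here we choose the square roots continuously in $w$, and locally in $w$ the contours can be kept fixed.

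Integrating the square root of (3) over $\beta$ gives
$$(1+w)^2=\kappa(w)\Big(\int_\beta \frac{d\zeta}{\sqrt{\zeta P_w}}\Big)^2,$$
so $\kappa$ is holomorphic.

Finally, $z=\lambda\zeta$ with $\lambda^3=(1-|w|^2)/\kappa$, and $\eta=\pm\lambda^{-1}d\zeta/\sqrt{P_w}$. Therefore $B/A$ is holomorphic, and
$$h=\tfrac13\log|\kappa|+\log\Big|\int_\alpha \frac{d\zeta}{\sqrt{P_w}}\Big| .$$
Both holomorphic functions on the right have no zeros, so $h$ is harmonic. ∎

At $w=w(t,\theta)$, the definition of $h$ reads
$$\log|A|=\tfrac23\log\cosh t+h. \tag{4}$$

## 3. Koebe's theorem controls $\eta$

Let $s=s(w)$ be the minimum of $1$ and one quarter of the length of the shortest saddle connection of $X_w$.

**Lemma 2.** *For every $w\in\mathbb D$:*

(a) $c\,s^{4/3}\le V\le C\,s^{-2/3}$;

(b) *along any straight segment of length $\ell$ in $X_w\setminus\Sigma$, we have $\int|\eta|\le6(1+\ell/s)$.*

*Proof.* The open ball of radius $2s$ about $o$ in $S_w$ is a Euclidean cone containing no other vertex. To see this, grow the ball until, at some radius $\rho$, it touches itself or reaches another vertex. In the first case there is a geodesic loop at $o$ of length $2\rho$. In the second case, take the path to that vertex and back. Either path lifts to a saddle connection of $X_w$, so $2\rho\ge4s$.

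For $\rho\le s$, the coordinate $\xi=U^{2/3}$, with $U(o)=0$, identifies the cone of radius $\rho$ with the disc $|\xi|<\rho^{2/3}$. On this disc $1/z$ is holomorphic and injective, and vanishes at $0$. Since $Q$ is monic, $|U|\sim\frac23|z|^{-3/2}$ at $o$. So the derivative of $1/z$ at $\xi=0$ has modulus $(3/2)^{2/3}>1$.

By Koebe's theorem, $1/z$ takes every value of modulus less than $\rho^{2/3}/4$ inside this cone. It is injective on all of $S_w$, so it takes none of these values outside the cone. Hence, at a point at distance $d>0$ from $o$,
$$|z|\le4\min(d,s)^{-2/3}. \tag{5}$$

(a) By (1), $V$ is twice the integral of $|z|$ against the flat area of $S_w$. Thus (5) gives
$$V\le Cs^{-2/3}+C\int_0^s\rho^{1/3}\,d\rho\le Cs^{-2/3}.$$
Also by (5), the roots of $Q$ have modulus at most $R=4s^{-2/3}$. Integrating against Lebesgue measure in the $z$-plane,
$$V=2\int_{\mathbb C}\frac1{|Q(z)|}\ge2\int_{|z|>R}\frac1{(2|z|)^4}=\frac{\pi}{8R^2}.$$

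(b) Cut the segment into at most $1+\ell/s$ pieces of length at most $s$. Parametrize a piece by arclength $\tau$, and project it to $S_w$. Either it stays at distance at least $s$ from $o$, or it is a straight segment inside the cone of radius $2s$. In both cases $\min(d,s)\ge|\tau-\tau_0|$, where $\tau_0$ is a point of the piece nearest to $o$. By (1) and (5), the piece contributes at most $\int_{-1}^12|\tau|^{-1/3}d\tau=6$. ∎

## 4. The harmonic term is small

For a saddle connection $v$ of $X$, write $|v|$ for its length. Write $v_\parallel$ and $v_\perp$ for its components along and across the direction $\theta$.

**Lemma 3.**

(a) $\displaystyle\sup_{0\le r<1}\int_0^{2\pi}\log^2s(re^{i\psi})\,d\psi<\infty$.

(b) *For almost every $\theta$ there is $c>0$ such that, for all saddle connections $v$ and all $R\ge2$,*
$$|v_\parallel|\le R\quad\Longrightarrow\quad|v_\perp|\ge\frac{c}{R\log^2R}. \tag{6}$$
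*For such $\theta$, after decreasing $c$, we have $s(w(t,\theta))\ge c/t^2$ for $t\ge1$.*

*Proof.* For a given $v$, the set of $\theta\in[0,2\pi)$ with $|v_\perp|<\varepsilon$ has measure at most $2\pi\varepsilon/|v|$.

(a) Suppose $s(w(t,\theta))<\delta\le1$. Then some $v$ has $|v|<4\delta e^t$ and $|v_\perp|<4\delta e^{-t}$. Masur's bound, summed dyadically, gives $\sum_{|v|\le R}1/|v|\le CR$. So these $\theta$ form a set of measure at most $C\delta^2$, uniformly in $t$. This tail bound implies (a).

(b) Masur's bound also gives $\sum_v|v|^{-2}\log^{-2}(2+|v|)<\infty$. Apply Borel–Cantelli, and discard the countably many directions of saddle connections. For almost every $\theta$ we obtain
$$|v_\perp|\ge \frac{c}{|v|\log^2(2+|v|)}\quad\text{for all }v.$$
This implies (6), since either $|v_\perp|\ge1$ or $|v|\le R+1$.

Finally, if $v$ has length at most $1$ in $X_{w(t,\theta)}$, then $|v_\parallel|\le e^t$. So its length there is at least $e^t|v_\perp|\ge c/t^2$. ∎

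**Lemma 4.** *For almost every $\theta$, as $t\to\infty$,*
$$\log|A(w(t,\theta))|=\tfrac23t+O(\sqrt t\,\log t).$$

*Proof.* By Lemma 1, $f=|\operatorname{Im}(B/A)|=V/|A|^2$ is a positive harmonic function, and
$$2h=\log V-\log f+\tfrac23\log(1-|w|^2).$$
Between $r^2e^{i\psi}$ and $re^{i\psi}$, each of the last two terms changes by at most $1$. For $\log f$ this follows from Harnack's inequality. By Lemmas 2(a) and 3(a), $\log V$ is bounded in $L^2(d\psi)$, uniformly over all circles about $0$. Hence
$$\|h_r-h_{r^2}\|_2\le C\qquad(0<r<1). \tag{7}$$

Since $h$ is harmonic, $h_r(\psi)=\sum_{n\in\mathbb Z}c_nr^{|n|}e^{in\psi}$. Take $r=\tanh t$ with $t\ge1$, and put $r_j=r^{2^j}$. Since $1-r\ge e^{-2t}$, we have $r_N\le\frac12$ for some $N\le Ct$.

Given $n\ne0$, let $j\le N$ be the least index with $r_j^{|n|}\le\frac12$. Either $j=0$ or $r_j^{|n|}>\frac14$. In both cases
$$r_j^{|n|}-r_{j+1}^{|n|}\ge\tfrac12r_j^{|n|}\ge\tfrac18r^{|n|}.$$
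Parseval's identity and (7) now give
$$\|h_r-h(0)\|_2^2\le64\sum_{j=0}^N\|h_{r_j}-h_{r_{j+1}}\|_2^2\le Ct.$$

By the Hardy–Littlewood and Chebyshev inequalities, the set of $\theta$ with
$$\max_{t\le2^k}|h(w(t,\theta))|>k\,2^{k/2}$$
has measure at most $C/k^2$. Borel–Cantelli gives $h(w(t,\theta))=O(\sqrt t\log t)$ for almost every $\theta$. Now use (4). ∎

## 5. Every trajectory meets short transversals quickly

From now on, fix $\theta$ satisfying Lemmas 3(b) and 4. Let $\varphi_\tau$ be the flow on $X$ in direction $\theta$. A *trajectory* is a compact orbit segment in $X\setminus\Sigma$.

There are six incoming separatrices, that is, orbits ending in $\Sigma$. By (6) there is no saddle connection in direction $\theta$. So every point of $X\setminus\Sigma$ has an infinite half-orbit, and every infinite half-orbit is dense.

Call a point or trajectory *regular* if its orbit is infinite in both directions. Any trajectory becomes regular after a suitable, arbitrarily small, sideways push. It therefore suffices to prove Theorem B for regular trajectories.

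A *transversal* is an open segment $J$ perpendicular to the flow, whose closure is embedded in $X\setminus\Sigma$. At most eight points of $J$ reach $\Sigma$ or an endpoint of $J$ before returning to $J$: one for each incoming separatrix and one for each endpoint. Away from these points, the first-return time is locally constant. So it takes **at most nine values** there.

Fix a transversal $I$ of length at most $1$ whose endpoints lie on an incoming separatrix. Its return times are bounded, so there is $C_0$ such that every regular trajectory of length $C_0$ meets $I$.

For large $L$, remove from $I$ the finitely many points that reach $\Sigma$ within time $L$. Let $\mathcal P_L$ be the set of remaining open intervals. Each $J\in\mathcal P_L$ sweeps out an immersed rectangle in $X\setminus\Sigma$ during the time $[0,L]$. Both endpoints of $J$ reach $\Sigma$ within time $L$. In particular, none of the exceptional points of $J$ described above is regular.

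**Lemma 5.** *For all large $L$:*

(a) *every $J\in\mathcal P_L$ has $|J|\ge c/(L\log^2L)$, and some $J\in\mathcal P_L$ has $|J|\le C/L$;*

(b) *every regular trajectory of length $L\log^{19}L$ meets every $J\in\mathcal P_L$.*

*Proof.* (a) The rectangle swept out by $J$ has a singularity on each of its two sides parallel to the flow. The segment joining them is a saddle connection with $|v_\parallel|\le L$ and $|v_\perp|=|J|$. So (6) gives the first claim.

By approximation, every trajectory of length $C_0$ meets $\bar I$. Hence the final stretch of length $L$ of an incoming separatrix cuts $I$ at $cL$ or more distinct points. This gives the second claim.

(b) Consider the first-return times to $J$ of its regular points. Let $R\ge L$, and suppose that some of them exceed $R$. Let $R'$ be the least of these, attained at $p$. We claim that
$$R'\le CR\log^2R. \tag{8}$$

Let $K\subset J$ be the interval of $\mathcal P_{2R}$ containing $p$, and let $0<\tau\le R$. The segment $\varphi_\tau K$ contains no endpoint of $J$, since otherwise a point of $K$ would reach $\Sigma$ within time $R+L\le2R$. So $\varphi_\tau K$ is either contained in $J$ or disjoint from it. As $\varphi_\tau p\notin J$, it is disjoint.

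Thus every regular point of $K$ has return time greater than $R$, and so at least $R'$. During the time $[0,R')$ these points sweep out area $R'|K|$ without overlap. Therefore $R'|K|\le2$, and (a) gives (8).

There are at most nine return times. Starting from $R=L$ and applying (8) at most nine times, we find that they are all at most $CL\log^{18}L$. Every regular orbit meets $J$ in both its past and its future, so (b) follows. ∎

## 6. Proof of Theorem B

Let $M(T)$ be the supremum of $|\Delta(\gamma)|$ over regular trajectories $\gamma$ of length $|\gamma|\le T$. It is nondecreasing, and $M(T)\le T$.

**Lemma 6.** *Let $t$ be large, and put $H=t^{19}e^t$ and $A=A(w(t,\theta))$. Then*
$$M(T)\le2M(H)+1+t^Ce^{-t}\,T\,|A|\qquad\text{for } T\ge e^t, \tag{9}$$
$$|A|\le t^C\,(M(H)+1). \tag{10}$$

*Proof.* Put $w=w(t,\theta)$. By Lemmas 3(b) and 2(a), both $s$ and $V$ are at least $t^{-C}$. By Lemma 5, there is $J\in\mathcal P_{e^t}$ with $|J|\le Ce^{-t}$, and every regular trajectory of length $H$ meets $J$.

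Given a regular trajectory $\gamma$ from $J$ to $J$, close it up along $J$ to form a loop $\hat\gamma$. In $X_w$ this loop consists of two straight segments, one of length $e^{-t}|\gamma|$ and one of length at most $C$. By (2) and Lemma 2(b), its period $\omega=\int_{\hat\gamma}\eta=mA+nB$ satisfies
$$|\omega|\le t^C(1+e^{-t}|\gamma|),\qquad|n-\Delta(\gamma)|\le1. \tag{11}$$

*Proof of (9).* We have $|n|V=|\operatorname{Im}(\bar A\omega)|\le|A||\omega|$. So if $\gamma$ runs from $J$ to $J$ and $|\gamma|\le T$, then
$$|\Delta(\gamma)|\le1+t^Ce^{-t}\,T\,|A|.$$
Cut a general regular trajectory at its first and last visits to $J$. The two end pieces have length at most $H$, and contribute at most $2M(H)$. A regular trajectory that misses $J$ has length at most $H$. This proves (9).

*Proof of (10).* We first show that the periods of the first-return loops do not all lie in one real line through $0$. Suppose they do. Then, for some real $\psi$, the closed form $\nu=\operatorname{Im}(e^{i\psi}\eta)$ has integral zero on every first-return loop. It then has integral zero on every trajectory from $J$ to $J$ closed up along $J$, because after a small push such a loop is a sum of first-return loops.

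Fix a base point in $J$. Any point of $X\setminus\Sigma$ can be reached from it by moving along $J$ and then along an orbit, forwards or backwards. The integral of $\nu$ along such a path does not depend on the path chosen. Nearby points are reached by parallel paths, so this integral is a primitive of $\nu$. Hence $\nu$ has integral zero on $\alpha$ and on $\beta$, which contradicts $V>0$.

So two first-return loops have $\mathbb R$-independent periods $\omega_i=m_iA+n_iB$. The integer $m_1n_2-m_2n_1$ is then nonzero, and
$$|A|\le|(m_1n_2-m_2n_1)A|=|n_2\omega_1-n_1\omega_2|.$$
The two return times are at most $H$. By (11), $|\omega_i|\le t^C$ and $|n_i|\le M(H)+1$. This proves (10). ∎

**The growth of $M$.** Apply Lemmas 4 and 6 at the times $t=j^2$, and put $H_j=j^{38}e^{j^2}$. For large $j$, inequality (9) with $T=H_{j+1}$ gives
$$M(H_{j+1})\le2M(H_j)+\exp\big(\tfrac23j^2+Cj\log j\big).$$
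Iterating this recursion costs a factor of at most $C2^j$, which the error term absorbs. Inequality (10) gives the matching lower bound. Hence
$$\log M(H_j)=\tfrac23j^2+O(j\log j).$$
If $H_j\le T\le H_{j+1}$, then $\log T=j^2+O(j)$. Since $M$ is nondecreasing,
$$\log M(T)=\tfrac23\log T+O\big(\sqrt{\log T}\,\log\log T\big). \tag{12}$$

**From the supremum to every trajectory.** Let $\gamma$ be any regular trajectory of large length $T$. The length $W$ of its projection to the $x$-axis of the table is the maximum of $|\Delta|$ over its subsegments. In particular, $W\le M(T)$.

Put $L=T/\log^{20}T$, so that $L\log^{19}L+L\le T$. Let $\gamma'$ be a regular trajectory with $C_0\le|\gamma'|\le L$. After we delete an initial piece of length at most $C_0$, it starts in some $J\in\mathcal P_L$.

By Lemma 5(b), $\gamma$ meets $J$ within time $L\log^{19}L$. From that moment it runs alongside the rest of $\gamma'$. The two parallel segments are opposite sides of an immersed rectangle whose other sides have length at most $1$. So their displacements differ by at most $2$, and $|\Delta(\gamma')|\le W+C_0+2$. This bound is trivial when $|\gamma'|<C_0$. Taking the supremum over $\gamma'$ gives
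$$M\big(T/\log^{20}T\big)-C_0-2\le W\le M(T).$$
Together with (12), this proves Theorem B, and hence Theorem A. ∎
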